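\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\HCal}{\mathcal{H}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Diff}{\mathfrak{d}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Qf}{\mathfrak{Q}}
\newcommand{\ko}{\kappa_0}
\newcommand{\aR}{a^{R}}
\newcommand{\Es}{\mathbf{E}}
\newcommand{\Gs}{\mathbf{G}}

\numberwithin{equation}{section}
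\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the valuation bound]
{Relative class numbers of CM extensions: a short proof of the valuation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a totally real field $F\ne\QQ$. Ho\`ang recently showed that a nonzero witness sum $w$ of Eisenstein coefficients yields $\gg\sqrt X/\log X$ CM quadratic extensions $K/F$ with prescribed local behaviour, relative discriminant of norm less than $X$, and $v_p(h^-(K/F))\le v_p(w)$, uniformly in the odd prime $p$.

We give a short proof of the full theorem. It needs no Hilbert modular forms of higher level, no operators on them, and no computation of multipliers. The classical transformation law for the theta series of one lattice takes their place. The argument expresses $2w$ as an integer combination of relative class numbers, and $p$ enters only in the final count.
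\end{abstract}
\maketitle

\section{Introduction}

Let $h(D)$ be the class number of the imaginary quadratic field of discriminant $D$. Cohen and Lenstra~\cite{CL} conjectured that, for each odd prime $p$, a positive proportion of these class numbers are prime to $p$. For $p>3$, Kohnen and Ono~\cite{KO} obtained the estimate
\[
\#\{-X<D<0:\ p\nmid h(D)\}\gg_p\frac{\sqrt X}{\log X}.
\]
They used Sturm's theorem to compare the images of a form of weight $3/2$ under the operators $U_\ell$ and $V_\ell$, for many auxiliary primes $\ell$.

Over a totally real field $F$ of degree $g$, the same question can be asked about $h^-(K/F)=h(K)/h(F)$, where $K$ runs over the CM quadratic extensions of $F$. By restricting Hilbert modular forms to the diagonal, Takai~\cite{Takai} reached the lower bound $X^{1/(2g)}/\log X$ for Galois $F$ and large $p$. Beckwith and Ho\`ang~\cite{BH} added local conditions. Ho\`ang~\cite{Hoang} then recovered the exponent $1/2$ for every $F$ with $g\ge2$, in a form which is uniform in $p$. The purpose of this paper is to give a simpler proof of that result.

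\medskip
\noindent\textbf{Main result.}

The data are an Eisenstein series $\mathcal E\in\{\Es,\Gs\}$ and a local condition $(\nf,R)$, recalled in \S\ref{sec:prelim}. The hypothesis \textup{(W)} is recalled in \S\ref{ss:statement}. All three are those of~\cite{Hoang}. Write $N_{p,t}(X)$ for the number of fields $K=F(\sqrt{-\eta})$, with $\eta$ a totally positive integer in $R$, for which $\Norm D(K/F)<X$ and $v_p(h^-(K/F))\le t$.

\begin{maintheorem}[Ho\`ang]
Suppose that \textup{(W)} holds, with data $m_0,\Qf$ and witness sum $w$. Then $w$ lies in $\ZZ[1/2]$, and one can choose $C>0$ and $X_0>1$, depending only on $F,\mathcal E,(\nf,R),m_0,\Qf$, so that
\[
N_{p,v_p(w)}(X)\ge C\frac{\sqrt X}{\log X}
\]
for all odd primes $p$ and all $X\ge X_0$. When $v_p(w)=0$, every field counted has $p\nmid h^-(K/F)$.
\end{maintheorem}

The proof in~\cite{Hoang} builds Hilbert modular forms of higher level and then restricts them. It uses an identity for the Hilbert theta multiplier to show that sieving by $R$ preserves modularity. It attaches a character to a totally positive prime element $\pi$ of norm $\ell$, and shows that $U_\pi$ and $V_\pi$ both produce forms with this character. It then restricts in the direction $\ell/\pi$ and sorts the resulting exponents modulo $\ell$. We make three changes.

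First, we restrict $\mathcal E$ itself, in the two directions $(\ell/\pi)^2$ and $\ell^2$. Since these are squares, the corresponding restrictions of the Hilbert theta series and of its translates are combinations of theta series of cosets of a single lattice. They therefore share one factor of automorphy, which we never have to compute. This raises the level by a further factor $\ell$, but the exponents grow by the same factor, so nothing is lost in Sturm's bound. Proposition~\ref{prop:common} thus replaces the multiplier identity, the sieving lemmas, the section on $U_\pi$ and $V_\pi$, and the restriction lemma of~\cite{Hoang}.

Second, we apply Sturm's theorem over $\ZZ$ and compute modulo the group generated by the class numbers we are looking for. The exponents then need no sorting, and the integrality of $2w$ and the uniformity in $p$ are immediate. Third, we take the Frobenius of the auxiliary primes to be a generator of the inertia group at $\Qf$. This replaces a construction by Kummer theory.

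The overall plan remains that of Kohnen--Ono, Takai and Ho\`ang. In particular, letting the direction depend on $\pi$ is Ho\`ang's idea, and for totally positive $\pi$ our series \eqref{eq:Phi} is the series of~\cite{Hoang} with $q^\ell$ in place of $q$. Lemma~\ref{lem:coefficients}, the bound for norms by traces, and the two-to-one count also have counterparts there. The matrix identity \eqref{eq:matrix} is the usual one for twisting a modular form, as in~\cite{Sh73}, and the device of reading off a multiplier from $\theta$ appears in~\cite[Proposition~3.4]{Hoang}. No result of~\cite{Hoang} or~\cite{BH} is assumed below.

Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:restriction} proves the transformation law and combines it with Sturm's theorem. Section~\ref{sec:main} deduces the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The field $F$ is totally real of degree $g\ge2$. We write $\Ob$ for its ring of integers, $\Ob_+$ for the totally positive part of $\Ob$, and $\Diff$ for the different. We view $F$ inside $\mathbb R^g$ and multiply vectors coordinatewise. For totally positive $x\in F$, the inequality of arithmetic and geometric means reads
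\begin{equation}\label{eq:amgm}
\Norm x\le(\Tr x/g)^g.
\end{equation}
For $z\in\mathbb C^g$ put $e(z)=\exp(2\pi i(z_1+\dots+z_g))$. For $\tau$ in the upper half-plane $\HCal$ put $q=\exp(2\pi i\tau)$. The symbol $\Gamma_0(M)$ always denotes the usual subgroup of $\SL_2(\ZZ)$. Its index is $\iota(M)=M\prod_{r\mid M}(1+1/r)$, where $r$ runs over primes. Finally, let
\[
\Gamma=\Big\{\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(F):
a,d\in\Ob,\ b\in\Diff^{-1},\ c\in4\Diff\Big\},
\]
and let $\theta(z)=\sum_{x\in\Ob}e(x^2z)$ for $z\in\HCal^g$.

\subsection{The Eisenstein series}
For $\eta\in\Ob_+$ let $K_\eta=F(\sqrt{-\eta})$, and let $\chi_\eta$ be its quadratic character on the ideals of $F$. The relative discriminant $D(K_\eta/F)$ divides $4\eta$, and $h^-(K_\eta/F)$ is a positive integer. For a CM field $K$, let $Q_K\in\{1,2\}$ be the Hasse unit index and $w_K$ the number of roots of unity. Both Eisenstein series have coefficients of the shape
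\begin{equation}\label{eq:a}
a(\eta)=\epsilon(\eta)\,\frac{2^g\,h^-(K_\eta/F)}{Q_{K_\eta}w_{K_\eta}}
\sum_{\fa\fb\mid\ff_\eta}\mu(\fa)\chi_\eta(\fa)\,\Norm\fb,
\end{equation}
where $\fa,\fb$ are integral ideals and $\mu$ is the M\"obius function.
\begin{itemize}[leftmargin=*]
\item For $\Es$, take $\epsilon(\eta)=\prod_{\pf\mid2}(1-\chi_\eta(\pf))$ and $\ff_\eta=\prod_{\pf\nmid2}\pf^{\lfloor\ord_\pf(\eta)/2\rfloor}$.
\item For $\Gs$, put $a(\eta)=0$ unless $-\eta$ is a square modulo $4\Ob$. When it is, take $\epsilon(\eta)=1$ and define the integral ideal $\ff_\eta$ by $\eta\Ob=\ff_\eta^2D(K_\eta/F)$.
\end{itemize}

\begin{theorem}[Shimura, Su]\label{thm:eisenstein}
In either case there is a constant $a(0)$ such that
\[
\mathcal E(z)=a(0)+\sum_{\eta\in\Ob_+}a(\eta)e(\eta z)
\]
is a Hilbert modular form of weight $3/2$ on $\Gamma$. That is, $\mathcal E$ is holomorphic on $\HCal^g$ and
\begin{equation}\label{eq:modular}
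\mathcal E(\gamma z)\,\theta(z)^3=\mathcal E(z)\,\theta(\gamma z)^3
\qquad(\gamma\in\Gamma).
\end{equation}
\end{theorem}

For $\Es$ see \cite[Theorem~6.1 and Proposition~6.3]{Sh85}, with level $4\Ob$ and trivial character. For $\Gs$ see \cite[Theorem~10.3]{Su}. The fraction in \eqref{eq:a} appears there as $L(0,\chi_\eta)$, to which it is equal by the class number formula. We follow Su's normalization. In \cite{Sh85} and \cite{Hoang} the Fourier index is $\eta/2$, so our $a(\eta)$ is the $a_{\eta/2}$ of~\cite{Hoang}. We use nothing else about Hilbert modular forms.

\subsection{Local conditions}
Fix a nonzero ideal $\nf\subsetneq\Ob$ and a nonempty set $R\subseteq\Ob/\nf$ such that $0\notin R$ and $u^2R=R$ for all $u\in(\Ob/\nf)^\times$. Such a pair $(\nf,R)$ is called a \emph{local condition}. We identify $R$ with its preimage in $\Ob$. Put $\aR(\eta)=a(\eta)$ for $\eta\in R$ and $\aR(\eta)=0$ otherwise. Let $M_0$ be the least positive integer in $4\nf^2\Diff$, and set
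\[
\ko=\frac g8\,\iota(M_0).
\]

\begin{lemma}\label{lem:coefficients}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item All but finitely many of the fields $K_\eta$ have $w_{K_\eta}=2$, and then $a(\eta)$ is an integer multiple of $h^-(K_\eta/F)$.
\item The numbers $a(\eta)$, $\eta\in\Ob_+$, have a common denominator and are bounded by a polynomial in $\Norm\eta$.
\item If $\nu\in\Ob_+$ and $\lf=\pi\Ob$ is a prime ideal not dividing $2\nu\nf$, then
\[
\aR(\pi^2\nu)=\bigl(\Norm\lf+1-\chi_\nu(\lf)\bigr)\aR(\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $w_{K_\eta}>2$, then $K_\eta$ is generated over $F$ by one of the finitely many roots of unity of degree at most $2g$. Otherwise $Q_{K_\eta}w_{K_\eta}$ divides $4$, and hence $2^g$. This gives (a) and the common denominator. The growth estimate follows from \eqref{eq:a}, since in fixed degree Minkowski's bound makes the class number at most polynomial in the discriminant.

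In (c), $\pi$ is a unit modulo $4\nf$. So replacing $\nu$ by $\pi^2\nu$ changes neither the field, nor membership in $R$, nor whether $-\nu$ is a square modulo $4$. It replaces $\ff_\nu$ by $\lf\ff_\nu$, where $\lf\nmid\ff_\nu$. The sum in \eqref{eq:a} is multiplicative in the ideal $\ff$, and its value at $\lf$ is $1+\Norm\lf-\chi_\nu(\lf)$.
\end{proof}

\section{Restriction along squares}\label{sec:restriction}

Fix a positive integer $\ell$ and put $M=\ell^2M_0$. For each $\delta\in\Ob$ dividing $\ell$, define
\[
f_\delta(\tau)=\sum_{\eta\in\Ob_+\cap\,\delta\Ob}\aR(\eta)\,q^{\ell^2\Tr(\eta/\delta^2)}.
\]
The exponents are positive integers. If $\eta$ contributes to $q^n$, then $(\ell/\delta)^2\eta$ is a point of the lattice $\Ob$ in $[0,n]^g$. By Lemma~\ref{lem:coefficients}(b), the coefficients of $f_\delta$ therefore have polynomial growth and a common denominator.

\subsection{A common factor of automorphy}
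We recall the classical transformation law for theta series; see \cite[\S2]{Sh73} or \cite[Chapter~10]{Iwaniec}. In terms of the Weil representation it is the case $M\mid c$ of \cite[Theorem~1]{Stromberg}.

\begin{theorem}\label{thm:theta}
Let $P$ be a positive definite, integer-valued quadratic form on a lattice $\Lambda$ of rank $g$, and let $\Lambda^*$ be the dual lattice for the pairing $P(x+y)-P(x)-P(y)$. For $y\in\Lambda^*$ put $\vartheta_y(\tau)=\sum_{x\in y+\Lambda}q^{P(x)}$. Suppose that $4\mid M$ and $MP(\Lambda^*)\subseteq\ZZ$. Then for each $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(M)$ there is a holomorphic function $J$ on $\HCal$, with $J(\tau)^8=(c\tau+d)^{4g}$, such that
\[
\vartheta_y(\gamma\tau)=\exp\bigl(2\pi i\,abP(y)\bigr)\,J(\tau)\,\vartheta_{ay}(\tau)
\qquad\text{for all }y\in\Lambda^*.
\]
\end{theorem}

We apply this to $\Lambda=\ell\nf$ and $P(x)=\Tr(x^2)$. Here $\Lambda^*=(2\ell\nf\Diff)^{-1}$ and $M\in4\ell^2\nf^2\Diff$. Hence $Mx^2\in\Diff^{-1}$ for $x\in\Lambda^*$, and the hypotheses hold. Since $\Ob\subseteq\Lambda^*$ and $P(\Ob)\subseteq\ZZ$, we obtain
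\begin{equation}\label{eq:cosets}
\vartheta_y(\gamma\tau)=J(\tau)\,\vartheta_{ay}(\tau)\qquad(y\in\Ob).
\end{equation}
Note that $\delta$ plays no part in the definition of $J$.

\begin{proposition}\label{prop:common}
For $\gamma\in\Gamma_0(M)$ and $J$ as in \eqref{eq:cosets}, we have $f_\delta(\gamma\tau)=J(\tau)^3f_\delta(\tau)$ for every $\delta\mid\ell$.
\end{proposition}

\begin{proof}
Put $\varpi=\ell/\delta$ and $\fc=\delta\nf$, so that $\varpi\fc=\Lambda$ and $ad\equiv1\pmod\fc$. Let $u\in(\fc\Diff)^{-1}$. Then
\[
\theta(\varpi^2\tau+u)=\sum_{x\in\Ob/\fc}e(ux^2)\,\vartheta_{\varpi x}(\tau).
\]
Applying \eqref{eq:cosets} and substituting $dx$ for $x$, we find
\begin{equation}\label{eq:theta-line}
\theta(\varpi^2\gamma\tau+u)=J(\tau)\,\theta(\varpi^2\tau+d^2u).
\end{equation}

The two points of $\HCal^g$ in \eqref{eq:theta-line} are equivalent under $\Gamma$. Indeed, with $c'=c/\varpi^2$, the second is sent to the first by
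\begin{equation}\label{eq:matrix}
\begin{pmatrix}\varpi^2&u\\0&1\end{pmatrix}\gamma
\begin{pmatrix}\varpi^2&d^2u\\0&1\end{pmatrix}^{-1}
=\begin{pmatrix}a+uc'&\varpi^2b-bcdu-d^2u^2c'\\ c'&d-d^2uc'\end{pmatrix}.
\end{equation}
We have $c'\in4\fc^2\Diff$, so $uc'$ and $uc$ lie in $\Ob$ and $u^2c'$ lies in $\Diff^{-1}$. Thus this matrix belongs to $\Gamma$. Insert \eqref{eq:theta-line} into \eqref{eq:modular} and cancel $\theta(\varpi^2\tau+d^2u)^3$, which is a holomorphic function of $\tau$ with constant term $1$. The result is
\[
\mathcal E(\varpi^2\gamma\tau+u)=J(\tau)^3\,\mathcal E(\varpi^2\tau+d^2u).
\]

In other words, for $\phi(\eta)=e(u\eta)$ we have
\[
\sum_{\eta}\phi(\eta)\,a(\eta)\,e(\eta\varpi^2\gamma\tau)
=J(\tau)^3\sum_{\eta}\phi(d^2\eta)\,a(\eta)\,e(\eta\varpi^2\tau),
\]
where $\eta$ runs over $\Ob_+\cup\{0\}$. As $u$ varies, these $\phi$ are all the additive characters of $\Ob/\fc$. By linearity the identity holds for every function $\phi$ on $\Ob/\fc$. Take the indicator function of $R\cap\delta\Ob$. It vanishes at $0$, and it satisfies $\phi(d^2\eta)=\phi(\eta)$ because $d$ is a unit modulo $\fc$. This gives the proposition.
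\end{proof}

\subsection{Sturm's bound over the integers}
Sturm's theorem~\cite{Sturm} concerns a modular form of integral weight $k$ on $\Gamma_0(M)$ with integer coefficients. It says that a prime which divides the coefficients of $q^n$ for all $n\le k\,\iota(M)/12$ divides every coefficient.

\begin{corollary}\label{cor:sturm}
Let $\Phi=\sum c_nq^n$ be an integer linear combination of the series $f_\delta$. Then every coefficient of $\Phi$ is an integer linear combination of the $c_n$ with $n\le g\,\iota(M)/8$.
\end{corollary}

\begin{proof}
We may assume that $\Phi\ne0$, and rescale it so that its coefficients are integers with greatest common divisor $1$. By Proposition~\ref{prop:common}, $\Phi^8$ transforms with weight $12g$ under $\Gamma_0(M)$. Its coefficients have polynomial growth, so it is holomorphic at the cusps \cite[Proposition~1.2.4]{DS}.

Suppose that a prime $r$ divides $c_n$ for all $n\le g\,\iota(M)/8$. Then $\Phi^8$ vanishes modulo $r$ to order greater than $g\,\iota(M)$, so it vanishes modulo $r$ by Sturm's theorem. This is impossible, since $\Phi$ is nonzero in the domain $\FF_r[[q]]$. Hence these $c_n$ generate $\ZZ$.
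\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Statement}\label{ss:statement}
In our normalization, the hypothesis of the Main Theorem reads as follows.
\begin{itemize}[leftmargin=3.2em]
\item[\textup{(W)}] For some integer $m_0\ge1$ and some prime ideal $\Qf\nmid2$ of norm greater than $(\ko/g)^g$, the \emph{witness sum}
\[
w=\sum_{\substack{\nu\in\Ob_+,\ \Tr\nu=m_0\\ \ord_\Qf(\nu)\ \mathrm{odd}}}\aR(\nu)
\]
is nonzero.
\end{itemize}

Put $B=(4m_0/g)^g$. For a prime ideal $\lf$, let $\mathcal K(\lf)$ be the set of fields $K=K_\eta$, with $\eta\in\Ob_+\cap R$, which are ramified at $\lf$ and satisfy $\Norm D(K/F)\le B(\Norm\lf)^2$. We shall deduce the Main Theorem from the following statement, in which $p$ does not occur.

\begin{theorem}\label{thm:relation}
Under \textup{(W)}, there is a set $\mathcal P$ of prime ideals of $F$, of positive natural density, with the following property. For each $\lf\in\mathcal P$, the number $2w$ is an integer linear combination of the numbers $h^-(K/F)$ with $K\in\mathcal K(\lf)$.
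\end{theorem}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:relation}]
Let $m_1$ be the least trace of a totally positive element of $\Qf$. By \eqref{eq:amgm} and \textup{(W)} we have $\ko<m_1\le m_0$.

\emph{The auxiliary primes.} Let $S$ be the finite set of $\nu\in\Ob_+$ with $\Tr\nu\le m_0$. Let $L$ be the compositum of the Hilbert class field $H$ of $F$ and the fields $K_\nu$, $\nu\in S$. The inertia group of $\Qf$ in the abelian extension $L/F$ lies in the $2$-group $\Gal(L/H)$. As $\Qf\nmid2$, it is tame, and hence cyclic. A generator $\sigma$ is trivial on $H$. It is nontrivial on $K_\nu$ exactly when $\Qf$ ramifies there, that is, when $\ord_\Qf(\nu)$ is odd.

Let $\mathcal P$ consist of the primes $\lf$ with Frobenius $\sigma$ in $L/F$ whose norm is a prime number $\ell$. After discarding finitely many of them, we may assume that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
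\item $\lf\nmid2\nu\nf$ for all $\nu\in S$;
\item $\lf$ is unramified in every $K_\eta$ with $w_{K_\eta}>2$;
\item $\ko(1+1/\ell)<m_1$.
\end{enumerate}
By Chebotarev's theorem, $\mathcal P$ has density $1/[L:F]$. Each $\lf\in\mathcal P$ is principal, say $\lf=\pi\Ob$, and $\chi_\nu(\lf)=(-1)^{\ord_\Qf(\nu)}$ for $\nu\in S$.

\emph{The relation.} Fix such an $\lf$, and let $A\subseteq\ZZ$ be the group generated by the $h^-(K/F)$ with $K\in\mathcal K(\lf)$. In the notation of \S\ref{sec:restriction}, put $\Phi=f_\pi-\ell f_1=\sum c_nq^n$. Then
\begin{equation}\label{eq:Phi}
\Phi=\sum_{\substack{\eta\in\Ob_+\\ \ord_\lf(\eta)=1}}\aR(\eta)\,q^{\ell^2\Tr(\eta/\pi^2)}
+\sum_{\nu\in\Ob_+}\bigl(\aR(\pi^2\nu)-\ell\aR(\nu)\bigr)q^{\ell^2\Tr\nu}.
\end{equation}
Consider the terms with exponent at most $\ell^2m_0$. A nonzero term of the first sum has $\eta\in R$, and $\Norm(4\eta)\le B\ell^2$ by \eqref{eq:amgm} applied to $\eta/\pi^2$. Since $\ord_\lf(\eta)=1$, the field $K_\eta$ is ramified at $\lf$, so it belongs to $\mathcal K(\lf)$. Hence $\aR(\eta)\in A$, by (ii) and Lemma~\ref{lem:coefficients}(a). A term of the second sum has $\nu\in S$, and its coefficient is $(1-\chi_\nu(\lf))\aR(\nu)$, by (i) and Lemma~\ref{lem:coefficients}(c). Therefore, in $\QQ/A$,
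\begin{equation}\label{eq:congruence}
c_n\equiv2\sum_{\substack{\nu\in\Ob_+,\ \ell^2\Tr\nu=n\\ \ord_\Qf(\nu)\ \mathrm{odd}}}\aR(\nu)
\qquad(n\le\ell^2m_0).
\end{equation}

For $n<\ell^2m_1$ this sum is empty, so $c_n\in A$. By (iii),
\[
\frac g8\,\iota(\ell^2M_0)\le\ko\,\ell(\ell+1)<\ell^2m_1.
\]
Corollary~\ref{cor:sturm} now shows that every $c_n$ lies in $A$. Taking $n=\ell^2m_0$ in \eqref{eq:congruence} gives $2w\in A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:relation} gives $2w\in\ZZ$, so $w\in\ZZ[1/2]$. Let $p$ be an odd prime. Since $w\ne0$, the same theorem shows that for each $\lf\in\mathcal P$ some $K\in\mathcal K(\lf)$ has $v_p(h^-(K/F))\le v_p(w)$.

Use the primes $\lf\in\mathcal P$ with $X^{1/3}\le\Norm\lf<\sqrt{X/B}$. The resulting fields have $\Norm D(K/F)<X$, so each is ramified at no more than two of these primes. Hence
\begin{align*}
N_{p,v_p(w)}(X)
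&\ge\frac12\,\#\bigl\{\lf\in\mathcal P:\ X^{1/3}\le\Norm\lf<\sqrt{X/B}\bigr\}\\
&=\Bigl(\frac1{[L:F]\sqrt B}+o(1)\Bigr)\frac{\sqrt X}{\log X}.
\end{align*}
The right-hand side does not involve $p$, so it supplies the required $C$ and $X_0$.
\end{proof}

\end{document}
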